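# A short proof of the bound on annular and boundary reducing Dehn fillings

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A compact, connected, orientable 3-manifold is *simple* if it contains no essential sphere, disk, annulus or torus. Let $M$ be simple, and let $T$ be a torus component of $\partial M$. For a slope $\alpha$ on $T$, write $M(\alpha)$ for the result of attaching a solid torus along $T$ so that $\alpha$ bounds a meridian disk. Essential surfaces of these four kinds can appear after filling, but if they appear in both $M(\alpha)$ and $M(\beta)$, then the geometric intersection number $\Delta(\alpha,\beta)$ is small. The sharp bounds for the ten possible pairs of surfaces are surveyed in [Go]. The last to be found is due to Gordon and Wu [GW1], and this paper gives a short proof of it.

**Theorem 0.1.** *If $M$ is simple, $M(\alpha)$ contains an essential annulus, and $M(\beta)$ is boundary reducible, then $\Delta(\alpha,\beta)\le 2$.*

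Examples with $\Delta(\alpha,\beta)=2$ can be found in [HM2] and [EW].

The proof in [GW1], the only earlier one I know, starts from Qiu's bound $\Delta\le 3$. It extends the Gordon–Luecke theory of types and great webs to graphs with boundary edges, and applies a theorem of Eudave-Muñoz on 2-handle addition. It then appeals to the bounds for reducible/annular and toroidal/boundary reducible pairs, and to a theorem of Miyazaki and Motegi on Seifert fibered surgeries. None of these is needed here. Beyond basic 3-manifold topology we quote only Theorem 1.1, which makes $M(\alpha)$ irreducible and boundary irreducible.

The argument runs as follows. Suppose $\Delta\ge3$. Among essential annuli *and Möbius bands* in $M(\alpha)$, choose one, $F$, that meets the core of the filling in the least number $p$ of points. Intersecting $F$ with a compressing disk $B$ in $M(\beta)$ gives graphs $G_F$ and $G_B$. In Section 2 an Euler characteristic count finds long families of parallel boundary edges in $G_B$. If $p\ge2$, two such families yield a rectangle along which $F$ can be cut and pasted to lower $p$. In Section 3 we take $p=1$ and attach a sign to each boundary edge of an outermost component of $G_B$. Planarity allows the sign to change at most twice, while a computation in $\pi_1M(\alpha)$ makes it change at least three times.

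Several ingredients are borrowed, although we prove them in the form needed. Intersection graphs, the parity rule and the Scharlemann cycle constructions are as in [CGLS]. For annuli, parts (2) and (3) of Lemma 1.4 are [GW2, Lemmas 2.1(2) and 2.3(1)], the latter resting on a lemma of Hayashi and Motegi [HM1, Proposition 5.1]. The handling of one-sided surfaces, including level edges and the construction in Lemma 2.1, follows Lee, Oh and Teragaito [LOT, §2]. The count in Lemma 2.2 is modeled on [GW1, Lemma 4.1], where it is applied to a great web. The innermost disk argument of Lemma 2.3, and the idea of comparing boundary bigons with the same labels, occur in [GW2, Lemma 2.6(1) and §4]. As far as I know, the use of the count without a web, the reduction to $p=1$, and the sign argument are new.

## §1. Preliminaries

**Theorem 1.1.** *Let $M$ be simple and $M(\beta)$ boundary reducible.*

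1. (Scharlemann [Sch]) *If $\alpha\ne\beta$, then $M(\alpha)$ is irreducible.*
2. (Wu [Wu]) *If $\Delta(\alpha,\beta)\ge2$, then $M(\alpha)$ is boundary irreducible.*

*For the rest of the paper, $M,\alpha,\beta$ satisfy the hypotheses of Theorem 0.1 and $\Delta=\Delta(\alpha,\beta)\ge3$.* Put $X=M(\alpha)$. Let $V$ be the attached solid torus and $K$ its oriented core. Then $X$ is irreducible and has nonempty incompressible boundary. Hence $\pi_1X$ is torsion free, and $X$ contains no projective plane and no punctured lens space with nontrivial fundamental group.

A *band* in $X$ or $M$ is a properly embedded annulus or Möbius band. A proper arc in a band is *spanning* if it does not cut off a disk. A band is *essential* if its core is not null-homotopic and its spanning arcs are not homotopic, rel endpoints, into the boundary of the 3-manifold. For annuli this agrees with the usual notion, as one sees by doubling the manifold and applying the loop theorem.

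**Lemma 1.2.** *Every Möbius band properly embedded in $X$ or $M$ is essential. There is no essential band in $M$.*

*Proof.* Let $S$ be such a Möbius band, with core $z$, and let $\Sigma$ be the boundary component containing $\partial S$. As there are no projective planes, $\partial S$ is essential in $\Sigma$. Since $\pi_1\Sigma$ injects, $z^2=[\partial S]\ne1$. If a spanning arc were homotopic into $\Sigma$, then $z$ would lie in $\pi_1\Sigma$, and $[\partial S]$ would be a square there. This is impossible for an essential simple curve on an orientable surface. So $S$ is essential, and so is the annulus forming the frontier of its regular neighborhood. The second assertion follows because $M$ is simple. ∎

Choose an essential band $F$ in $X$, transverse to $K$, with $p=|F\cap K|$ minimal. Choose a compressing disk $B$ for $\partial M(\beta)$ that meets the core of the $\beta$-filling in the least number $q$ of points. Then $p,q\ge1$. We may assume that $F$ and $B$ meet the filling solid tori in meridian disks. Set $P=F\cap M$ and $Q=B\cap M$.

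**Lemma 1.3.** *Neither $P$ nor $Q$ has a compressing or boundary compressing disk in $M$.*

*Proof.* For $Q$ this is the usual consequence of the minimality of $q$. Suppose $D$ compresses $P$, or boundary compresses it toward $\partial X$. Since $F$ is essential, $D\cap F$ cuts off a disk from $F$, and this disk meets $K$. Replacing it by $D$ lowers $p$. The new band is essential, since it shares a core and a spanning arc with $F$.

Suppose $D$ boundary compresses $P$ toward $T$. As $P$ has no compressing disk, the arc $D\cap T$ crosses one of the annuli into which $\partial P$ cuts $T$. If $p\ge2$, then $D$ guides an isotopy of $K$ lowering $p$ by two. If $p=1$, it guides an isotopy of $K$ onto a one-sided curve in $F$. Removing a neighborhood of that curve from $F$ leaves an essential annulus in $M$, a contradiction. ∎

We can therefore isotope $P$ and $Q$ so that they are transverse, their boundaries meet minimally, and no component of $P\cap Q$ cuts off a disk from either surface.

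The graphs $G_F\subset F$ and $G_B\subset B$ have as vertices the meridian disks $u_x$ ($x\in\mathbb Z/p$) and $v_j$ ($j\in\mathbb Z/q$), numbered in order along the oriented cores. Their edges are the arcs of $P\cap Q$ with at least one end on $T$. An edge is *interior* if both ends are on $T$, and is a *boundary edge* otherwise. An end lying in $\partial u_x\cap\partial v_j$ has *label* $j$ in $G_F$ and label $x$ in $G_B$. Around any vertex the labels occur in cyclic order, $\Delta$ times over. An *$x$-edge* is an edge with an end labeled $x$, and a *corner* is an arc in the boundary of a vertex between successive ends. Two edges are *parallel* in $G_F$ (or $G_B$) if they are opposite sides of a rectangle in $P$ (or $Q$) whose other two sides lie in $\partial M$. Neither graph has a monogon face.

The oriented cores give each vertex a normal direction. An interior edge is *positive* in a graph if the normal directions at its ends agree when transported along it, and *negative* otherwise. In $G_B$ we give each vertex a sign by comparison with a fixed normal direction to $B$. Positive edges then join vertices of equal sign, and the labels run in opposite senses around vertices of opposite sign.

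**Lemma 1.4.** (Properties of the graphs.)

1. (Parity rule.) *An interior edge is positive in exactly one of $G_F$ and $G_B$.*
2. *No two boundary edges are parallel in both graphs.*
3. *Each vertex of $G_B$ meets at most $p$ negative edges.*

*Proof.* (1) At every end, the normal directions to $P$ and $Q$ determine the same orientation of $T$. An interior edge enters $M$ at one end and leaves it at the other. Since $M$ is orientable, exactly one of the two normal directions is reversed along the edge.

(2) Take a closest such pair, so that the two rectangles meet only in these edges. Their union is an annulus joining $T$ to $\partial M-T$. Its boundary on $T$ consists of an arc of $\partial P$ and an arc of $\partial Q$, so is essential by minimality of intersection. Thus the annulus is essential in $M$, a contradiction.

(3) Suppose $v_j$ meets more than $p$ negative edges. In $G_F$ these are the positive $j$-edges. Since $\chi(F)=0$, the graph formed by these edges and all $p$ vertices has a disk face $D$. The normal directions at the corners of $D$ agree, so all edges of $G_F$ inside $D$ are positive. By (1), each of them has two different labels, and neither label is $j$.

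Orient the boundaries of the faces of $G_F$ in $D$ coherently, so that the label increases along every corner. Give the corner from $j+h$ to $j+h+1$ the *height* $h$, where $0\le h<q$. Along a $j$-edge we either leave a corner of height $q-1$ or arrive at one of height $0$, so the height does not rise. Along an edge labeled $j+a$, $j+b$ with $0<a<b<q$, the height goes from $a-1$ to $b$ on one side, and from $b-1$ to $a$ on the other. So it rises on only one side.

The number of faces in $D$ exceeds the number of edges inside $D$ by one. Hence around some face $f$ the height never rises, and is therefore constant. All corners of $f$ then cross the same annulus of $T$, between some $\partial v_i$ and $\partial v_{i+1}$, in the same direction. Tube $B$ along this annulus and compress along $f$. The result is a disk with boundary $\partial B$ that meets the core in $q-2$ points, contrary to the choice of $B$. ∎

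A positive edge of $G_B$ with both ends labeled $x$ is called a *level $x$-edge*. By the parity rule, it is the same thing as a one-sided loop at $u_x$ in $G_F$.

We shall extend subdisks of $Q$ into $V$ by *coning*, that is, by joining each of their points on $T$ to $K$ along a radius of a meridian disk. Edges of $G_F$ are thereby prolonged to the centers of their vertices. Let $K_x$ be the arc of $K$ from $u_x$ to $u_{x+1}$.

## §2. The generic case

In this section *we assume that $p\ge2$.* Call a label $x$ *ordinary* if $G_B$ has no level $x$-edge. Any two one-sided curves in $F$ intersect, so at most one label is not ordinary.

**Lemma 2.1.** *If $x$ is ordinary, no two positive $x$-edges are parallel in $G_B$.*

*Proof.* Otherwise let $e_0,\dots,e_k$ be successive parallel positive edges, of which just $e_0$ and $e_k$ are $x$-edges. The labels of $e_i$ have the form $(s+i,\,t-i)$. If $k\ge p$, then $x$ occurs at both ends of the family $e_0,\dots,e_{p-1}$, and this forces $e_0$ to be level. So $k<p$, and $x$ occurs at opposite ends of $e_0$ and $e_k$, giving $t=s+k$. Passing to the middle two or three edges and renumbering, we obtain a family with $k\in\{1,2\}$ and $k<p$, whose outer edges have labels $(s,s+k)$ and $(s+k,s)$.

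Cone the rectangle between these outer edges to $K$. This identifies its two ends with the arc $\kappa=K_s\cup\dots\cup K_{s+k-1}$ and produces a Möbius band $S$. Its boundary is a simple closed curve in $F$ through $u_s$ and $u_{s+k}$, which is two-sided because a collar of $\partial S$ in $S$ lies on one side of $F$. The interior of $S$ misses $F$ if $k=1$. If $k=2$ it meets $F$ only in the level edge $e_1$, a one-sided loop.

Now $\partial S$ either bounds a disk $U$ in $F$, or cobounds an annulus $U$ with a component of $\partial F$. Being orientable, $U$ contains no one-sided loop, so $S\cup U$ is embedded. Since $X$ contains no projective plane, $S\cup U$ is a properly embedded Möbius band, and it is essential by Lemma 1.2. It meets $K$ in $\kappa$ and at most $p-2$ further points. A small perturbation replaces $\kappa$ by at most one transverse intersection, contradicting the minimality of $p$. ∎

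**Lemma 2.2.** *If $x$ is ordinary, then $G_B$ has two parallel boundary $x$-edges.*

*Proof.* We may suppose that $G_B$ has a vertex of sign $+$. Take a regular neighborhood in $B$ of all such vertices together with their positive and boundary edges. Its frontier consists of disjoint arcs and circles, which cross each negative edge once and miss the other edges. Among the disks cut off from $B$ by one of these curves and containing a vertex, choose a minimal one, $E$. The $n\ge1$ vertices in $E$ have the same sign, for otherwise another frontier curve would separate two of them and cut off a smaller such disk. So the negative edges at these vertices leave $E$, and the other edges at them stay in $E$.

Choose two disjoint arcs in $\partial E$, the first containing the points where negative edges leave $E$, and the second containing $E\cap\partial B$. Collapse them to points $z$ and $w$, and identify the two remaining arcs of $\partial E$ to a single edge from $z$ to $w$. This turns $E$ into a sphere.

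Let $\Gamma$ be the graph in this sphere whose vertices are $z$, $w$ and the vertices in $E$, and whose edges are the edge $zw$ and all edges having label $x$ at a vertex in $E$. As $x$ is ordinary, no edge has two such ends. Thus $\Gamma$ has $n+2\ge3$ vertices and
$$\Delta n+1>3(n+2)-6$$
edges. By Euler's formula it has a monogon or bigon face. A monogon would contain a monogon of $G_B$, so there is a bigon. It does not involve $zw$, which is the only edge joining $z$ to $w$.

By Lemma 2.1 the bigon does not join two vertices of $G_B$. Suppose it joins a vertex $v$ to $z$. Its corner at $v$ runs between two labels $x$, so contains at least $p+1$ ends of $G_B$. Since $G_B$ has no monogons, all the edges with these ends run to $z$, and so are negative. This contradicts Lemma 1.4(3). Therefore the bigon joins a vertex to $w$, and its sides are the required edges. ∎

For each ordinary $x$, fix a family $\mathcal E_x$ of $p+1$ successive parallel boundary edges of $G_B$ whose outer edges are labeled $x$. In $F$ these two edges form a proper arc $a_x$ through $u_x$.

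**Lemma 2.3.** *Every label $x$ is ordinary, and every $a_x$ is spanning.*

*Proof.* Suppose some $a_x$ cuts off a disk from $F$, and choose such a disk to be minimal. By Lemma 1.4(2) it has a vertex $u_y$ in its interior. Every loop at $u_y$ lies in the disk, so $y$ is ordinary. But then $a_y$ cuts off a smaller disk. Hence $a_x$ is spanning whenever $x$ is ordinary.

Since $p\ge2$, there is an ordinary label $x$. The spanning arc $a_x$ meets every one-sided curve in $F$, so no other vertex carries a one-sided loop. ∎

**Proposition 2.4.** *The case $p\ge2$ does not occur.*

*Proof.* Write $\mathcal E_0=\{e_0,\dots,e_p\}$, where $e_i$ has label $i$. The family $\mathcal E_1$ contains an edge $e$ labeled $0$. This edge is not outermost in $\mathcal E_1$, so it has a bigon of $G_B$ on each side.

The universal cover of $F$ is a strip. As $a_0$ is spanning, the lifts of $e_0$ and $e_p$ from a given lift of $u_0$ end on opposite sides of the strip. So $e$ forms a spanning arc with one of them. By symmetry, suppose that $a=e\cup e_0$ is spanning.

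Let $f$ be the bigon between $e_0$ and $e_1$. Let $f'$ be the bigon adjacent to $e$ whose corner, like that of $f$, runs along $K_0$, and let $e'$ be its other edge. Since $e\ne e_0$, we have $f'\ne f$ and $e'\ne e_1$. Coning $f$ and $f'$ to $K_0$ gives an embedded rectangle $R$ containing $K_0$. Two opposite sides of $R$ lie in $\partial X$. The other two are $a$ and $a'=e'\cup e_1$, and $R\cap F=a\cup a'$. Since $R$ is a proper homotopy from $a$ to $a'$, the arc $a'$ is not homotopic into $\partial X$. So it too is spanning.

The arcs $a$ and $a'$ cut $F$ into rectangles $F_1$ and $F_2$. Each $F_i\cup R$ is a band with spanning arc $a$. With suitable orientations, and base point on $a$, the product of the cores of these two bands is homotopic to the core of $F$. So one of the bands has nontrivial core, and is essential. It meets $K$ in $K_0$ and at most $p-2$ further points. After a perturbation it meets $K$ transversely in at most $p-1$ points, a contradiction. ∎

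## §3. The case that $p=1$

Now $G_F$ has a single vertex $u$, and every vertex of $G_B$ has valency $\Delta$. The positive edges of $G_B$ are all level, and are the one-sided loops of $G_F$. The negative edges of $G_B$ are the two-sided loops of $G_F$. By Lemma 1.4(3), each vertex of $G_B$ meets at most one negative edge.

Two boundary edges of $G_F$ either are parallel or form a spanning arc. So the boundary edges fall into at most two parallel families, and we give each boundary edge $d$ a *type* $\tau(d)=\pm1$ according to its family. By Lemma 1.4(2), boundary edges that are parallel in $G_B$ have different types. In particular no three are parallel in $G_B$.

Cutting $F$ along a loop shows that the one-sided loops of $G_F$ are mutually parallel, as are the two-sided loops, and that one of the following holds.

(a) All loops are of one kind. Their ends fill two arcs $I^-$ and $I^+$ of $\partial u$, and each complementary arc carries the boundary edges of one type.

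(b) Both kinds occur. Then $F$ is a Möbius band, the two-sided loops separate the one-sided loops from $\partial F$, and all boundary edges have the same type. The ends of the loops are consecutive on $\partial u$, with those of the one-sided loops in the middle. Let $I^-$ and $I^+$ be the two halves of this block.

In either case every loop has one end in each of $I^\pm$, and the cyclic order around $u$ is
$$I^-,\quad\text{boundary edges of one type},\quad I^+,\quad\text{boundary edges of the other type}.\tag{$*$}$$
Direct every interior edge from its end in $I^-$ to its end in $I^+$.

**Lemma 3.1.** *There is no directed cycle of level edges in $G_B$.*

*Proof.* Let $m$ be the number of level edges. Their ends in each of $I^\pm$ have consecutive labels. So if $m\ge q$, every vertex of $G_B$ has an incoming and an outgoing level edge, and if $m<q$, every vertex has at most one of each. A vertex without boundary edges has at least $\Delta-1\ge2$ level ends. In either case, then, such a vertex has both an incoming and an outgoing level edge.

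Suppose there is a directed cycle of level edges, and choose one bounding a minimal disk $f\subset B$. Vertices inside $f$ have no boundary edges. Thus a level edge inside $f$ could be prolonged forward and backward, until it closed up or reached $\partial f$ at both ends. This would give a directed cycle bounding a smaller disk. So there are no level edges inside $f$, and hence no vertices. There are no negative edges either, since the vertices of the cycle have the same sign. Therefore $f$ is a face, with $k\ge2$ sides.

Let $N$ be a thin regular neighborhood of $F$, and let $A$ be its frontier, a double cover of $F$. The part $H$ of $V$ outside $N$ is a 1-handle, attached to $A$ along the two lifts $u',u''$ of $u$. Let $f'$ be the part of $f$ outside $N$. Follow $\partial f'$ in the direction of the cycle. Since all vertices of the cycle have the same sign, $\partial f'$ runs over $H$ always in the same direction, say from $u'$ to $u''$. Each of its $k$ arcs in $A$ therefore leaves $u''$ at a point over $I^-$.

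The parallel family of level edges lies in a rectangle in $P$. Exactly one lift $Z\subset A$ of this rectangle meets $u''$ over $I^-$, so all $k$ arcs lie in $Z$. Now $u'\cup Z\cup u''$ is a disk, a regular neighborhood of its union with $H$ is a solid torus, and $\partial f'$ winds $k$ times along this solid torus. Adding a neighborhood of $f'$ gives a punctured lens space in $X$ with fundamental group $\mathbb Z/k$, a contradiction. ∎

**Lemma 3.2.** *Each vertex of $G_B$ has at most one incoming and at most one outgoing interior edge.*

*Proof.* We have $m<q$, since otherwise every vertex would have an outgoing level edge, contrary to Lemma 3.1. This settles case (a) when the loops are one-sided, and Lemma 1.4(3) settles it when they are two-sided.

In case (b), number the ends in $I^-\cup I^+$ consecutively as $1-r,\dots,r$, so that $I^+$ contains $1,\dots,r$. The level ends are $1-m,\dots,m$. If $r>q$, then the ends $1-q$ and $1+q$ belong to two-sided loops and have the same label. This contradicts Lemma 1.4(3). So $r\le q$, and no label is repeated in $I^-$ or in $I^+$. ∎

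Thus every vertex of $G_B$ has a boundary edge, and the interior edges of each component form a directed path or a directed cycle. Cut $\partial B$ at a point, and choose a component $C$ whose boundary edges $d_1,\dots,d_n$, listed in order, span a minimal interval. For $i<n$ the region between $d_i$ and $d_{i+1}$ contains no other component. It is therefore a disk face $f_i$ that meets $\partial B$ in one arc. Only the region between $d_n$ and $d_1$ can contain other components.

**Lemma 3.3.** *We have $\Delta=3$, and one of the following holds.*

1. *The interior edges of $C$ form a cycle containing a negative edge, and all boundary edges have the same type.*
2. *The interior edges of $C$ form a path, $n\ge4$, and some $f_i$ is a bigon.*

*Proof.* Suppose they form a cycle. By Lemma 3.1 it contains a negative edge. Since no vertex meets two negative edges, it also contains a level edge. So we are in case (b), and no two boundary edges are parallel in $G_B$. Each vertex of $C$ has $\Delta-2$ boundary edges, which are consecutive because they lie outside the cycle. There are at least two vertices, and at all but at most one of them these edges are parallel. Hence $\Delta=3$.

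Suppose they form a path. This is not a single vertex, or else $d_1,d_2,d_3$ would be parallel. Each of its two end vertices has $\Delta-1$ consecutive boundary edges, and at one of the two these are all parallel. Hence $\Delta=3$ and some $f_i$ is a bigon. The two end vertices already give $n\ge4$. ∎

For a boundary edge $d$ at a vertex of sign $\varepsilon$ in $G_B$, put
$$\sigma(d)=\varepsilon\,\tau(d).$$
If the interior edges of $C$ form a path, prolong it by a short stub at each end, as specified in the next proof. Then each $d_i$ lies to the left or to the right of the directed path or cycle.

**Lemma 3.4.** *Two boundary edges of $C$ lie on the same side if and only if they have the same value of $\sigma$.*

*Proof.* The corners of $G_B$ are disjoint spanning arcs of the annulus $T-\partial u$. Following them in the direction of $K$ therefore defines a cyclic shift of the $3q$ ends on $\partial u$. Its orbits are the triples of ends at the vertices of $G_B$, so it is a rotation by one third of a turn. Consequently, for a suitable orientation of $\partial u$, the three ends at any vertex of $G_B$, read in the direction of $K$, occur in the same cyclic order as on $\partial u$.

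At an end vertex of a path, put the stub in the position that the missing end in $I^-$ or $I^+$ would have in this order. By $(*)$, at every vertex of sign $+$ the edges of one fixed type lie on the left, and those of the other type on the right. At vertices of sign $-$ the two sides are exchanged. ∎

**Lemma 3.5.** *If some $f_i$ is a bigon, then $\sigma(d_{i+1})=-\sigma(d_i)$ for all $i<n$.*

*Proof.* Let $o=K\cap F$, and let $\kappa\in\pi_1(X,o)$ be the class of $K$. Let $\Omega$ be the set of homotopy classes of paths from $o$ to $\partial X$, the terminal point being free to move in $\partial X$. The group $\pi_1(X,o)$ acts on $\Omega$ on the left.

The two sides of the universal cover of $F$ determine elements $\omega_+,\omega_-\in\Omega$, named so that a boundary edge $d$ represents $\omega_{\tau(d)}$. They are distinct because $F$ is essential. A two-sided loop in $F$ fixes each of them, and a one-sided loop interchanges them.

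Going from $d_i$ to $d_{i+1}$ around $f_i$, we pass corners at vertices of signs $\varepsilon_1,\dots,\varepsilon_k$, separated by interior edges. These edges, in the direction traveled, represent elements $g_1,\dots,g_{k-1}\in\pi_1(X,o)$. After reversing all signs if necessary, a corner at a vertex of sign $\varepsilon$ cones to $\kappa^\varepsilon$. Since $f_i$ is a disk meeting $\partial B$ in one arc,
$$\omega_{\tau(d_i)}=W\,\omega_{\tau(d_{i+1})},\qquad W=\kappa^{\varepsilon_1}g_1\kappa^{\varepsilon_2}\cdots g_{k-1}\kappa^{\varepsilon_k}.\tag{$**$}$$

For the bigon, $k=1$ and the two edges have different types. So $\kappa$ carries one of $\omega_\pm$ to the other. After exchanging the names of the types if necessary, $\kappa\,\omega_-=\omega_+$. Equivalently,
$$\kappa^{\varepsilon}\omega_{-\varepsilon}=\omega_{\varepsilon}\qquad(\varepsilon=\pm1).$$
For any $f_i$, the loop $g_j$ is one-sided exactly when $\varepsilon_j=\varepsilon_{j+1}$. Hence
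$$g_j\,\omega_{\varepsilon_{j+1}}=\omega_{-\varepsilon_j}.$$
Applying these two identities alternately gives $W\omega_{-\varepsilon_k}=\omega_{\varepsilon_1}$. Since $W$ acts bijectively and $\omega_+\ne\omega_-$, comparison with $(**)$ shows that $\tau(d_{i+1})=-\varepsilon_k$ if and only if $\tau(d_i)=\varepsilon_1$. That is, $\sigma(d_{i+1})=-1$ if and only if $\sigma(d_i)=+1$. ∎

*Proof of Theorem 0.1.* Suppose $\Delta\ge3$. By Proposition 2.4 we have $p=1$, so Lemma 3.3 applies.

In case (1) of that lemma, all boundary edges of $C$ lie outside the cycle, so $\sigma$ is constant on them by Lemma 3.4. As $\tau$ is also constant, all vertices of $C$ have the same sign. But $C$ contains a negative edge.

In case (2), a circuit around the path meets all the boundary edges on its left and then all those on its right. By Lemma 3.4, the cyclic sequence $\sigma(d_1),\dots,\sigma(d_n)$ changes sign at most twice. By Lemma 3.5, it changes sign at least $n-1\ge3$ times.

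Both cases are impossible, so $\Delta\le2$. ∎
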